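\documentclass[11pt]{amsart}
\usepackage{a4,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\def\Fq{{\mathbb F}_q}
\def\LL{{\mathrm L}}
\def\MM{{\mathrm M}}
\def\CC{{\mathcal C}}
\def\GL{{\mathrm{GL}}}
\def\pp{{\mathfrak p}}
\def\nn{{\mathfrak n}}
\def\Ht{\widetilde H}
\def\Pt{\widetilde P}
\def\Wt{\widetilde W}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\title[Matrices with prescribed columns in an adjoint orbit]
{Matrices with prescribed columns in an\\ adjoint orbit: a short proof}
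\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Ram's formula for the number of ways to extend a
partial linear map over a finite field to an operator in a given conjugacy
class. The problem reduces to identifying one class function on matrices, and
we do so by verifying the two properties that characterize a Hall--Littlewood
polynomial. Triangularity comes from a finite Fourier transform, and
orthogonality from a dimension count. Only textbook facts are assumed. The
formula for subspace profiles, on which the original proof depends, is obtained
as a corollary.
\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Let $V$ be a vector space of dimension $n$ over the finite field $\Fq$. An
operator on $V$ has \emph{invariants}
$\LL=\{(f_1,\lambda^1),\ldots,(f_r,\lambda^r)\}$ if the $\Fq[z]$-module that it
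defines is isomorphic to $\bigoplus_{i,j}\Fq[z]/(f_i^{\lambda^i_j})$. Here the
$f_i$ are distinct monic irreducible polynomials and the $\lambda^i$ are
partitions, possibly empty. The operators with invariants $\LL$ form a
conjugacy class $\CC(\LL)$.

\begin{definition}
Let $T:W\to V$ be a linear map on a subspace $W\subseteq V$. The \emph{chain}
of $T$ is given by
\[
W_0=V,\qquad W_1=W,\qquad W_{j+1}=W_j\cap T^{-1}W_j\quad(j\geq1).
\]
It stabilizes at the largest $T$-invariant subspace $U$ of $W$. The
\emph{invariants} of $T$ are the pair $(\mu,\MM)$, where
$\mu_j=\dim W_{j-1}/W_j$ and $\MM$ denotes the invariants of the operator
$T|_U$. We write $\MM=\emptyset$ if $U=0$.
\end{definition}

Let $\eta((\mu,\MM),\LL)$ be the number of operators in $\CC(\LL)$ that agree
with $T$ on $W$, and let $\pi(\mu,\MM)$ be the number of maps $W\to V$ with the
same invariants as $T$. Lemma~\ref{lem:partial} shows that the notation is
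justified and evaluates $\pi(\mu,\MM)$. If $W$ is a coordinate subspace, then
$\eta$ counts the matrices in $\CC(\LL)$ with some columns prescribed.

\begin{example}
Let $V=\Fq^3$, let $W=\langle e_1\rangle$ and let $Te_1=e_2$. The chain is
$V\supset W\supset0$, so $\eta(((2,1),\emptyset),\LL)$ counts the matrices in
$\CC(\LL)$ of the form
\[
\begin{pmatrix}0&*&*\\1&*&*\\0&*&*\end{pmatrix}.
\]
\end{example}

Ram~\cite[Thm.~2.31]{Ram26} determined $\eta((\mu,\MM),\LL)$ in all cases. The
difficult ingredient in his proof is the enumeration of subspaces by profile
in~\cite{Ram23}, which answered a question of Bender, Coley, Robbins and
Rumsey~\cite{BCRR}. That enumeration has three stages. A recursion of Chen and
Tseng~\cite{CT} on pairs of dimension vectors shows that the answer is a
universal linear combination of numbers of invariant flags. The answer for
diagonalizable operators is supplied by a separate paper of Ram and
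Schlosser~\cite{RS}, which uses Schubert cells and tableaux. The unknown
coefficients are then recovered from a system of linear equations.
Oblomkov~\cite[Sec.~3]{Obl} has recently carried out the first stage in the
Grothendieck ring of varieties, again by the Chen--Tseng recursion.

Our purpose is to prove Ram's theorem directly.

\begin{theorem*}[Theorem~\ref{thm:eta} below]
For every $q$, every class $\CC(\LL)$ of operators on $V$ and every map
$T:W\to V$ with invariants $(\mu,\MM)$,
\[
\eta((\mu,\MM),\LL)=\frac{1}{\qbin{n}{\mu_1}}\,
\frac{|\CC(\LL)|}{\pi(\mu,\MM)}\,\langle A_{\LL\MM}(x;q),B_\mu(x;q)\rangle.
\]
\end{theorem*}

To define the two symmetric functions in this Hall scalar product, write
$\LL=\{(f_i,\lambda^i)\}$ and $\MM=\{(f_i,\mu^i)\}$ with a common list of
polynomials $f_1,\ldots,f_r$, of degrees $d_1,\ldots,d_r$. Then
\begin{gather*}
A_{\LL\MM}(x;t)=\prod_{i=1}^r p_{d_i}\circ\Ht_{\lambda^i/\mu^i}(x;t)
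=\prod_{i=1}^r\Ht_{\lambda^i/\mu^i}(x_1^{d_i},x_2^{d_i},\ldots;t^{d_i}),\\
B_\mu(x;q)=\varepsilon_\mu\Wt_\mu(x;q),\qquad
\varepsilon_\mu=\prod_{j\geq2}(-1)^{\mu_j}q^{\binom{\mu_j}{2}}.
\end{gather*}
The skew modified Hall--Littlewood function $\Ht_{\lambda/\kappa}$ and the dual
$q$-Whittaker function $\Wt_\mu=\omega P_{\mu'}$ are recalled in
Section~\ref{subsec:sym}.

The heart of the matter is the number $R_\mu(X)$ of subspaces on which an
operator $X$ restricts to a map with invariants $(\mu,\emptyset)$. We make two
observations about it. First, the chain of such a restriction is unchanged when
we add to $X$ an operator that preserves the chain. This confines the Fourier
transform of $R_\mu$ to the closure of one nilpotent class. Second, $R_\mu$
itself vanishes on the boundary of that class, for reasons of dimension. These
are exactly the triangularity and the orthogonality that characterize
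$P_{\mu'}(x;q)$. The argument replaces all three stages described above, as
well as the passage from profiles to restrictions, and it takes place over one
fixed field.

Several of the tools are borrowed. Fourier analysis of class functions on a
finite Lie algebra goes back to Springer~\cite{Spr}. The transform of the
number of invariant flags is known; see Hausel, Letellier and
Rodriguez-Villegas~\cite[Sec.~2.2]{HLRV}. The closest work in method is that of
Mallahi-Karai, Ram and Salmasian~\cite[Sec.~1.4]{MRS}, who use this transform
and its triangularity to count matrices with prescribed zeros, for instance on
Hessenberg supports. They do not treat partial maps or subspace profiles.
Identifying a class function by two opposite vanishing conditions is analogous
to the characterization of generalized Gelfand--Graev characters by Geck and
H\'ezard~\cite{GH}; see Andrews and Thiem~\cite[Sec.~3.2]{AT}. The generating
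function $F_X$ below comes from~\cite{Ram23}, and the two elementary reductions
in Section~\ref{subsec:general} follow~\cite{Ram26}. What is new is the
determination of $R_\mu$ in Section~\ref{subsec:simple}.

Section~\ref{sec:prelim} contains the linear algebra and the facts on symmetric
functions that we need. The theorem is proved in Section~\ref{sec:main}. In
Section~\ref{sec:profiles} we deduce the profile formula, and
Section~\ref{sec:conclusion} closes with a question.

\section{Preliminaries}\label{sec:prelim}

\subsection{Maps defined on subspaces}
The recursion defining the chain says that $W_{j+1}$ is the kernel of the map
$W_j\to V/W_j$ induced by $T$. Hence a descending sequence of subspaces with
$W_0=V$ and $W_1=W$ is the chain of $T$ if and only if, for all $j\geq1$,
\begin{equation}\label{eq:chain}
\begin{gathered}
TW_j\subseteq W_{j-1},\text{ and the induced map}\\
T_j:W_j/W_{j+1}\longrightarrow W_{j-1}/W_j\text{ is injective.}
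\end{gathered}
\end{equation}
In particular, $\mu$ is a partition. The first assertion of the next lemma is
classical~\cite[Thm.~III.1.4]{GKS}, and the second is due to Arora and
Ram~\cite[Cor.~4.7]{AR}. Both follow quickly from~\eqref{eq:chain}. Put
$\gamma_q(k)=|\GL_k(\Fq)|$.

\begin{lemma}\label{lem:partial}
Any two maps with invariants $(\mu,\MM)$ are conjugate under $\GL(V)$.
Moreover,
\[
\pi(\mu,\MM)=|\CC(\MM)|\,\frac{\gamma_q(n-\mu_1)}{\gamma_q(n-|\mu|)}
\prod_{j\geq1}q^{\mu_{j+1}^2}\qbin{\mu_j}{\mu_{j+1}}.
\]
\end{lemma}
\begin{proof}
Let $\mu$ have $\ell$ parts. By~\eqref{eq:chain} we can choose, successively
for $j=\ell,\ldots,1$, a complement $C_j$ of $W_j$ in $W_{j-1}$ and a basis of
$C_j$ that begins with the image under $T$ of the basis of $C_{j+1}$ (where
$C_{\ell+1}=0$). Adjoin a basis of $U=W_\ell$ in which $T|_U$ has rational
canonical form. In the resulting basis of $V$, both
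$W=U\oplus C_2\oplus\cdots\oplus C_\ell$ and $T$ are determined by $(\mu,\MM)$.

To count the maps on $W$, first choose the chain. With $k_j=\dim W_j$, there
are $\qbin{k_j}{\mu_{j+1}}$ choices for $W_{j+1}$ inside $W_j$, for each
$j\geq1$. Then choose $T|_U$, in $|\CC(\MM)|$ ways. Finally, $T$ must send a
fixed complement of $W_{j+1}$ in $W_j$ into $W_{j-1}$, injectively modulo
$W_j$. This leaves
$q^{k_j\mu_{j+1}}\qbin{\mu_j}{\mu_{j+1}}\gamma_q(\mu_{j+1})$ choices. The
product telescopes, because
$\qbin{k_j}{\mu_{j+1}}\gamma_q(\mu_{j+1})
=q^{-k_{j+1}\mu_{j+1}}\gamma_q(k_j)/\gamma_q(k_{j+1})$.
\end{proof}

\subsection{Symmetric functions}\label{subsec:sym}
We use the notation of Macdonald~\cite{Mac}. Thus
$\langle m_\lambda,h_\nu\rangle=\delta_{\lambda\nu}$, the involution $\omega$
exchanges $h_\nu$ and $e_\nu$, and $P_\lambda(x;t)$ is the Hall--Littlewood
function. Partitions of $n$ are compared in the dominance order, which is
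reversed by conjugation $\lambda\mapsto\lambda'$. Put
\[
\Wt_\mu(x;t)=\omega P_{\mu'}(x;t),\qquad
\Pt_\lambda(x;t)=t^{-n(\lambda)}P_\lambda(x;t^{-1}),
\]
where $n(\lambda)=\sum_i(i-1)\lambda_i$. The $\Ht_\lambda$ form the basis dual
to the $\Pt_\lambda$, and $\Ht_{\lambda/\kappa}$ is determined by
$\langle\Ht_{\lambda/\kappa},g\rangle=\langle\Ht_\lambda,\Pt_\kappa g\rangle$
for all $g$. Once $t$ is specialized we allow complex coefficients. We need
three standard facts.

\begin{enumerate}
\item[(S1)] \emph{Triangularity} \cite[Secs.~I.2, III.2]{Mac}. Each of
$e_{\lambda'}$ and $P_\lambda(x;t)$ equals $m_\lambda$ plus a
$\mathbb Z[t]$-linear combination of the $m_\nu$ with $\nu<\lambda$.
\item[(S2)] \emph{Orthogonality} \cite[Sec.~III.4]{Mac}. For the bilinear form
given by $\langle p_\lambda,p_\nu\rangle_t=
\langle p_\lambda,p_\nu\rangle\prod_{i=1}^{\ell(\lambda)}(1-t^{\lambda_i})^{-1}$,
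we have
\[
\langle P_\lambda(x;t),P_\nu(x;t)\rangle_t=\delta_{\lambda\nu}/b_\lambda(t),
\]
where $b_\lambda(t)$ is a product of factors $1-t^i$ with $i\geq1$.
\item[(S3)] \emph{Hall polynomials}
\cite[Sec.~III.3 and Sec.~III.4, Ex.~1]{Mac}. We have
\[
\Pt_\kappa\Pt_\nu=\sum_\lambda g^\lambda_{\kappa\nu}(t)\Pt_\lambda,
\qquad h_a=\sum_{\nu\vdash a}\Pt_\nu.
\]
Here $g^\lambda_{\kappa\nu}(Q)$ is the number of submodules of type $\kappa$
and cotype $\nu$ in a module of type $\lambda$ over a discrete valuation ring
with residue field of order $Q$.
\end{enumerate}

The first two facts characterize $P_\lambda$. We use this in the following
form.

\begin{lemma}\label{lem:unique}
Let $\mu\vdash n$ and $G=h_\mu+\sum_{\nu>\mu}a_\nu h_\nu$ with
$a_\nu\in\mathbb C$. If $\langle\Ht_{\nu'}(x;q),G\rangle=0$ for all $\nu>\mu$,
then $G=\Wt_\mu(x;q)$.
\end{lemma}
\begin{proof}
Let $S$ be the span of the $m_\lambda$ with $\lambda<\mu'$. By (S1), it
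contains $D=\omega G-P_{\mu'}(x;q)$, and $\{P_\lambda(x;t):\lambda<\mu'\}$ is a
basis of $S$ for every value of $t$. The hypothesis says that, for
$\lambda<\mu'$, the coefficient of $P_\lambda(x;q^{-1})$ in $G$ is zero. By
(S2), this means $\langle S,G\rangle_{1/q}=0$. In degree $n$ we have
\[
\langle f,g\rangle_{1/q}=(-q)^n\langle f,\omega g\rangle_q,
\]
as one checks on power sums using
$\omega p_\lambda=(-1)^{n-\ell(\lambda)}p_\lambda$. Hence
$\langle S,\omega G\rangle_q=0$, and (S2) gives $\langle S,D\rangle_q=0$. By
(S2) again, this form is nondegenerate on $S$. Therefore $D=0$.
\end{proof}

The third fact gives $A_{\LL\MM}$ a counting interpretation.

\begin{definition}
For a weak composition $\alpha$ of $n$, an \emph{$\alpha$-flag} is a sequence
of subspaces $V=W_0\supseteq W_1\supseteq\cdots$ with
$\dim W_{j-1}/W_j=\alpha_j$. For $X\in\End(V)$, let $E_\alpha(X)$ be the number
of $\alpha$-flags of $X$-invariant subspaces, and put
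$F_X=\sum_\alpha E_\alpha(X)x^\alpha$.
\end{definition}

If $U$ is $X$-invariant, we write $X_{V/U}$ for the induced operator on $V/U$.

\begin{lemma}\label{lem:flags}
For $X\in\CC(\LL)$,
\[
A_{\LL\MM}(x;q)=\sum_U F_{X_{V/U}},
\]
where $U$ runs over the $X$-invariant subspaces for which $X|_U$ has invariants
$\MM$. In particular, $F_X=A_{\LL\emptyset}(x;q)$ is symmetric,
$E_\alpha(X)=\langle F_X,h_\alpha\rangle$, and $F_X=\Ht_\lambda(x;q)$ if $X$ is
nilpotent of Jordan type $\lambda$.
\end{lemma}
\begin{proof}
The coefficient of $x_1^{\alpha_1}\cdots x_s^{\alpha_s}$ on the right counts
the sequences of $\Fq[z]$-submodules $V=W_0\supseteq\cdots\supseteq W_s$ in
which $\dim W_{j-1}/W_j=\alpha_j$ and $W_s$ has invariants $\MM$. Every
submodule is the direct sum of its primary components, so both sides factor
over the $f_i$. We may therefore assume that $\LL=\{(f,\lambda)\}$ and
$\MM=\{(f,\kappa)\}$, with $\deg f=d$. Then $V$ is a module of type $\lambda$
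over $\Fq[z]_{(f)}$, the residue field has order $q^d$, and dimension is $d$
times length.

Set $t=q^d$. By (S3), the coefficient of $\Pt_\sigma$ in $\Pt_\rho h_a$ is the
number of submodules of type $\rho$ and colength $a$ in a module of type
$\sigma$. So the number of sequences whose successive quotients have lengths
$a_1,\ldots,a_s$ is
\[
\langle\Ht_\lambda,\Pt_\kappa h_{a_s}\cdots h_{a_1}\rangle
=\langle\Ht_{\lambda/\kappa},h_{a_1}\cdots h_{a_s}\rangle.
\]
This is the coefficient of $x_1^{da_1}\cdots x_s^{da_s}$ in
$\Ht_{\lambda/\kappa}(x_1^d,x_2^d,\ldots;q^d)$.
\end{proof}

\section{Counting restrictions and extensions}\label{sec:main}

\subsection{Restrictions with no invariant subspace}\label{subsec:simple}
For $\mu\vdash n$ and $X\in\End(V)$, let $R_\mu(X)$ be the number of subspaces
$W$ such that $X|_W:W\to V$ has invariants $(\mu,\emptyset)$. Replacing $W$ by
the chain of $X|_W$, we see that $R_\mu(X)$ is the number of $\mu$-flags for
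which $X$ satisfies~\eqref{eq:chain}.

For $\nu\vdash n$, fix a nilpotent operator $N_\nu$ of Jordan type $\nu'$, so
that
\[
\dim\ker N_\nu^j=\nu_1+\cdots+\nu_j.
\]

\begin{lemma}\label{lem:vanish}
If $\nu>\mu$, then $R_\mu(N_\nu)=0$.
\end{lemma}
\begin{proof}
Write $N=N_\nu$ and suppose that $W$ is counted by $R_\mu(N)$. The chain of
$N|_W$ is given by $W_j=\{v:v,Nv,\ldots,N^{j-1}v\in W\}$. A vector in
$W_j\cap\ker N^j$ therefore lies in every term of the chain, and so is zero.
Comparing dimensions gives $\nu_1+\cdots+\nu_j\leq\mu_1+\cdots+\mu_j$ for all
$j$. Thus $\nu\leq\mu$.
\end{proof}

Fix a nontrivial additive character $\psi$ of $\Fq$. The following sum is the
source of the factor $\varepsilon_\mu$.

\begin{lemma}\label{lem:gauss}
Let $y:B\to C$ be a surjective linear map of finite $\Fq$-vector spaces, and
let $c=\dim C$. Then
\[
\sum_{a:C\to B\text{ injective}}\psi(\tr ya)=(-1)^cq^{\binom c2}.
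\]
\end{lemma}
\begin{proof}
Put $m(K)=(-1)^{\dim K}q^{\binom{\dim K}{2}}$. This is the M\"obius function of
the subspace lattice~\cite[Ex.~3.10.2]{Sta}: the sum of $m(K)$ over the
subspaces $K\subseteq\ker a$ is $1$ if $a$ is injective and $0$ otherwise. The
left side therefore equals
\[
\sum_{K\subseteq C}m(K)\sum_{a:\,aK=0}\psi(\tr ya).
\]
Since $y$ is surjective, $ya$ ranges over all endomorphisms of $C$ that kill
$K$. If $K\neq C$, these include a projection of rank one. Then
$a\mapsto\tr ya$ is a nonzero linear form, and the inner sum vanishes. The
remaining term is $m(C)$.
\end{proof}

\begin{proposition}\label{prop:triangular}
There are constants $a_\nu\in\mathbb C$ such that, as functions on $\End(V)$,
\[
R_\mu=\varepsilon_\mu\Bigl(E_\mu+\sum_{\nu>\mu}a_\nu E_\nu\Bigr).
\]
\end{proposition}
\begin{proof}
The Fourier transform
$\widehat\phi(Y)=\sum_{X\in\End(V)}\phi(X)\psi(\tr YX)$ is an injective linear
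map that takes class functions to class functions. We find the support and the
leading value of $\widehat E_\mu$ and of $\widehat R_\mu$.

\emph{Support.} Given a $\mu$-flag, put
\[
\pp=\{X:XW_j\subseteq W_j\text{ for all }j\},\qquad
\nn=\{Y:YW_{j-1}\subseteq W_j\text{ for all }j\}.
\]
In a basis adapted to the flag, these are the block triangular and the strictly
block triangular matrices. They are orthogonal complements for the trace form,
so
\begin{equation}\label{eq:coset}
\sum_{Z\in X+\pp}\psi(\tr YZ)=
\begin{cases}
|\pp|\,\psi(\tr YX)&\text{if }Y\in\nn,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Consider the operators $X$ with $XW_j\subseteq W_{j-1}$ for all $j\geq1$. Their
induced maps $X_j:W_j/W_{j+1}\to W_{j-1}/W_j$ can be prescribed arbitrarily,
and they all vanish exactly when $X\in\pp$. Hence the set $\Omega$ of operators
satisfying~\eqref{eq:chain} is a union of cosets of $\pp$, one for each tuple
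$(X_j)$ of injective maps.

Now $E_\mu$ is the sum over all $\mu$-flags of the indicator function of $\pp$,
and $R_\mu$ is the corresponding sum for $\Omega$. By~\eqref{eq:coset}, a flag
contributes to $\widehat E_\mu(Y)$ or $\widehat R_\mu(Y)$ only if $Y\in\nn$. In
that case $Y^jV\subseteq W_j$, so that $\dim\ker Y^j\geq\mu_1+\cdots+\mu_j$ for
all $j$. Both transforms are therefore supported on the classes of the $N_\nu$
with $\nu\geq\mu$.

\emph{Leading value.} Take $Y=N_\mu$. The inclusions $Y^jV\subseteq W_j$ must
now be equalities, so exactly one $\mu$-flag has $Y\in\nn$, namely $W_j=Y^jV$.
Thus $\widehat E_\mu(N_\mu)=|\pp|$. For this flag, $Y$ induces surjections
$Y_j:W_{j-1}/W_j\to W_j/W_{j+1}$. If $X\in\Omega$, then $YX$ preserves the
flag. It induces $0$ on $W_0/W_1$ and $Y_jX_j$ on $W_j/W_{j+1}$ for $j\geq1$,
so $\tr YX=\sum_j\tr Y_jX_j$. Since $\dim W_j/W_{j+1}=\mu_{j+1}$,
Equation~\eqref{eq:coset} and Lemma~\ref{lem:gauss} give
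\[
\widehat R_\mu(N_\mu)
=|\pp|\prod_{j\geq1}\ \sum_{X_j\text{ injective}}\psi(\tr Y_jX_j)
=|\pp|\,\varepsilon_\mu.
\]

It follows that $\widehat R_\mu-\varepsilon_\mu\widehat E_\mu$ belongs to the
space of class functions supported on the classes of the $N_\nu$ with
$\nu>\mu$. What we proved about $\widehat E_\mu$ holds for every partition, so
the $\widehat E_\nu$ with $\nu>\mu$ lie in this space, and their values form a
triangular matrix with nonzero diagonal. They are therefore a basis of it, and
the proposition follows from the injectivity of the transform.
\end{proof}

\begin{theorem}\label{thm:simple}
For all $\mu\vdash n$ and $X\in\End(V)$, we have
$R_\mu(X)=\langle F_X,B_\mu(x;q)\rangle$.
\end{theorem}
\begin{proof}
Put $G=h_\mu+\sum_{\nu>\mu}a_\nu h_\nu$, with the constants of
Proposition~\ref{prop:triangular}. By Lemma~\ref{lem:flags},
$R_\mu(X)=\varepsilon_\mu\langle F_X,G\rangle$ for all $X$. Taking $X=N_\nu$
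and using Lemma~\ref{lem:vanish}, we obtain
$\langle\Ht_{\nu'}(x;q),G\rangle=0$ for all $\nu>\mu$. Hence $G=\Wt_\mu(x;q)$
by Lemma~\ref{lem:unique}.
\end{proof}

The theorem includes the case $n=0$, where both sides equal $1$.

\begin{example}
Let $\mu=(1,1,1)$, so that $\varepsilon_\mu=1$. The triple
$(E_{111},E_{21},E_3)$ equals $(2q+1,\,q+1,\,1)$ at $N_{21}$ and
$((q+1)(q^2+q+1),\,q^2+q+1,\,1)$ at $N_3=0$. Vanishing at these two operators
forces
\[
R_{111}=E_{111}-(q+2)E_{21}+(q^2+q+1)E_3.
\]
\end{example}

\subsection{Arbitrary restrictions and extensions}\label{subsec:general}

\begin{proposition}\label{prop:restrictions}
Let $X\in\CC(\LL)$. The number of subspaces $W$ such that $X|_W$ has invariants
$(\mu,\MM)$ is $\langle A_{\LL\MM}(x;q),B_\mu(x;q)\rangle$.
\end{proposition}
\begin{proof}
Sort these subspaces by the term $U$ at which the chain stabilizes. It is one
of the subspaces in Lemma~\ref{lem:flags}. Fix such a $U$ and let
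$W\supseteq U$. If $(W_j)$ is the chain of $X|_W$, then $(W_j/U)$ is the chain
of the restriction of $X_{V/U}$ to $W/U$. So $W$ is counted, with stable term
$U$, exactly when the latter restriction has invariants $(\mu,\emptyset)$. By
Theorem~\ref{thm:simple} and Lemma~\ref{lem:flags}, the total is
\[
\sum_UR_\mu(X_{V/U})=\sum_U\langle F_{X_{V/U}},B_\mu(x;q)\rangle
=\langle A_{\LL\MM}(x;q),B_\mu(x;q)\rangle.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:eta}
For every class $\CC(\LL)$ of operators on $V$ and every map $T:W\to V$ with
invariants $(\mu,\MM)$,
\[
\eta((\mu,\MM),\LL)=\frac{1}{\qbin{n}{\mu_1}}\,
\frac{|\CC(\LL)|}{\pi(\mu,\MM)}\,\langle A_{\LL\MM}(x;q),B_\mu(x;q)\rangle.
\]
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:restrictions}, there are
$|\CC(\LL)|\,\langle A_{\LL\MM}(x;q),B_\mu(x;q)\rangle$ pairs consisting of an
operator in $\CC(\LL)$ and a restriction of it with invariants $(\mu,\MM)$. We
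may instead choose the restriction first. Its domain is any subspace of
codimension $\mu_1$, so there are $\qbin{n}{\mu_1}\pi(\mu,\MM)$ choices. By
Lemma~\ref{lem:partial} they are all conjugate to $T$, so each has
$\eta((\mu,\MM),\LL)$ extensions in $\CC(\LL)$.
\end{proof}

\section{Application to subspace profiles}\label{sec:profiles}
A subspace $W$ has \emph{$X$-profile} $\mu$ if
$\dim(W+XW+\cdots+X^{j-1}W)=\mu_1+\cdots+\mu_j$ for all $j\geq1$. The main
theorem of~\cite{Ram23} now follows from the relation between profiles and
restrictions in~\cite[Lem.~2.23]{Ram26}, used in the opposite direction.

\begin{corollary}
Let $X\in\End(V)$ and let $\mu$ be a partition with $d=n-|\mu|\geq0$. The
number of subspaces with $X$-profile $\mu$ is
$\langle F_X,B_\mu(x;q)h_d\rangle$.
\end{corollary}
\begin{proof}
The annihilators of the spaces $W+XW+\cdots+X^{j-1}W$ form the chain of the
transpose of $X$ restricted to $W^\perp$. An operator is similar to its
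transpose, so we may count the restrictions of $X$ with invariants $(\mu,\MM)$,
where $\MM$ is arbitrary. As in Proposition~\ref{prop:restrictions}, their
number is $\sum_U\langle F_{X_{V/U}},B_\mu(x;q)\rangle$, summed over all
invariant subspaces $U$ of dimension $d$. Finally,
$\sum_U\langle F_{X_{V/U}},g\rangle=\langle F_X,gh_d\rangle$ for every $g$ of
degree $n-d$, because for $g=h_{\nu_1}\cdots h_{\nu_s}$ both sides equal
$E_{(\nu_1,\ldots,\nu_s,d)}(X)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
The proof accounts separately for each part of the scalar product. The function
$A_{\LL\MM}$ counts invariant flags, $\Wt_\mu$ is forced by two vanishing
conditions, and $\varepsilon_\mu$ is a product of M\"obius values.
Ram~\cite[Prob.~2.7]{Ram26} also asks for the number of restrictions with given
invariants when the map being restricted is itself only partially defined. We
have not addressed that problem.

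\begin{question}
Can these more general numbers be determined from the Fourier transform on
$\operatorname{Hom}(W,V)$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AT} S.~Andrews and N.~Thiem, \emph{The combinatorics of $\GL_n$
generalized Gelfand--Graev characters}, arXiv:1505.00763.

\bibitem{AR} A.~Arora and S.~Ram, \emph{Enumerating partial linear
transformations in a similarity class}, Linear Algebra Appl. \textbf{625}
(2021), 196--211.

\bibitem{BCRR} E.~A. Bender, R.~Coley, D.~P. Robbins and H.~Rumsey, Jr.,
\emph{Enumeration of subspaces by dimension sequence}, J. Combin. Theory Ser.~A
\textbf{59} (1992), 1--11.

\bibitem{CT} E.~Chen and D.~Tseng, \emph{The splitting subspace conjecture},
Finite Fields Appl. \textbf{24} (2013), 15--28.

\bibitem{GH} M.~Geck and D.~H\'ezard, \emph{On the unipotent support of
character sheaves}, Osaka J. Math. \textbf{45} (2008), 819--831.

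\bibitem{GKS} I.~Gohberg, M.~A. Kaashoek and F.~van Schagen, \emph{Partially
specified matrices and operators: classification, completion, applications},
Birkh\"auser, 1995.

\bibitem{HLRV} T.~Hausel, E.~Letellier and F.~Rodriguez-Villegas,
\emph{Arithmetic harmonic analysis on character and quiver varieties II},
arXiv:1109.5202.

\bibitem{Mac} I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials},
2nd ed., Oxford University Press, 1995.

\bibitem{MRS} K.~Mallahi-Karai, S.~Ram and H.~Salmasian, \emph{Counting
matrices of prescribed Jordan type in incidence algebras}, arXiv:2611.21451.

\bibitem{Obl} A.~Oblomkov, \emph{Motivic polynomiality and elliptic Hall
operators for plane branches}, arXiv:2612.10126.

\bibitem{Ram23} S.~Ram, \emph{Subspace profiles over finite fields and
$q$-Whittaker expansions of symmetric functions}, arXiv:2309.16607.

\bibitem{Ram26} S.~Ram, \emph{Enumerating matrices with prescribed entries in
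an adjoint orbit}, arXiv:2606.27497.

\bibitem{RS} S.~Ram and M.~J. Schlosser, \emph{Diagonal operators,
$q$-Whittaker functions and rook theory}, preprint, 2023.

\bibitem{Spr} T.~A. Springer, \emph{Trigonometric sums, Green functions of
finite groups and representations of Weyl groups}, Invent. Math. \textbf{36}
(1976), 173--207.

\bibitem{Sta} R.~P. Stanley, \emph{Enumerative combinatorics}, Vol.~1, 2nd ed.,
Cambridge University Press, 2012.

\end{thebibliography}
\end{document}
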